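\documentclass[11pt,centertags]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ii}{\mathbf{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Bernoulli geodesic flows on products of spheres]{A short proof that every product of spheres has a smooth metric with Bernoulli geodesic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
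We give a short proof of the theorem of Burns, Gedeon and Ruan that every product of spheres of total dimension at least two carries a smooth Riemannian metric whose geodesic flow is Bernoulli for the Liouville measure. The connectedness of the set of rank one vectors is obtained by moving the endpoint of a long geodesic, and no ball avoidance theory is needed.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

For a closed Riemannian manifold $(M,g)$, write $c_v$ for the geodesic with initial velocity $v$. The \emph{geodesic flow} $\varphi_t(v)=\dot c_v(t)$ on the unit tangent bundle $T^1M$ preserves the Liouville measure, and all ergodic properties below refer to this measure.

In negative curvature the flow is ergodic, by Hopf \cite{Hop39} and Anosov \cite{Ano67}, and it is Bernoulli, by Ornstein--Weiss \cite{OW73} and Ratner \cite{Rat74}. Donnay \cite{Don88} obtained an ergodic flow on $S^2$ by confining the positive curvature to rotationally symmetric caps, and Burns and Gerber \cite{BG89} found real analytic Bernoulli examples. Recently Chen and Yang \cite{CY26} constructed a Bernoulli example on $S^2$ with positive curvature everywhere. In higher dimensions one is led to the following problem.

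\begin{question}[{see \cite[Question 0.1]{BG94}}]
Can every closed manifold of dimension at least two be given a metric with ergodic, or even Bernoulli, geodesic flow?
\end{question}

Katok and Burns \cite{KB94} gave a positive answer in dimension three. Burns and Gerber \cite{BG94} treated products of manifolds of dimension at most three, for which they developed the theory of \emph{nearly nonpositive curvature}. Using that theory, Burns, Gedeon and Ruan proved the following. Spheres carry their standard smooth structures.

\begin{thm}[{\cite[Theorem 1.1]{BGR26}}]\label{thm:main}
If $k_1,\dots,k_q$ are positive integers with sum at least $2$, then there is a smooth Riemannian metric on $S^{k_1}\times\dots\times S^{k_q}$ with Bernoulli geodesic flow.
\end{thm}

The purpose of this paper is to give a simpler proof. Apart from textbook facts, it uses only two results of \cite{BG94}, stated in Theorem \ref{thm:BG}. Both are also used in \cite{BGR26}.

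\subsection*{Outline of the argument and plan of the paper}
Think of a point of the flat torus $\TT^n$ as $n$ particles, each on its own circle. The metric is changed so that particles $i$ and $i+1$ scatter when both are in a certain zone, and the product of spheres is a finite quotient of $\TT^n$. By the criterion of \cite{BG94}, the flow is Bernoulli once the rank one vectors form a connected set of full measure.

We take from \cite{BGR26} the quotient and the chain of interactions. We also follow its route to full measure: a geodesic that undergoes every interaction has rank one, and one that misses an interaction comes from a product of two smaller systems.

The difference lies in the proof of connectedness. In \cite{BGR26} the vectors of higher rank are classified and shown not to separate an auxiliary set, defined by excluding exceptional angles. This is done by an induction that carries along the strong ball avoidance property of \cite{BG94}. Such arguments go back to the theory of cylindric billiards \cite{KSS89,Sza94}.

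We never examine the topology of the set of higher rank vectors. Instead we take a long recurrent geodesic of rank one and drag its endpoint many times around a fixed closed geodesic. A Cauchy--Schwarz estimate shows that it stays in the same component of the rank one set, and convexity of its length forces its final velocity towards that of the closed geodesic. So all components meet. This is an infinitesimal version, which tolerates the conjugate points in the caps, of the classical proof of topological transitivity in nonpositive curvature \cite{Ebe73,Bal82}. Our metric differs from that of \cite{BGR26} in two ways that serve this argument. It has explicit closed geodesics of rank one that avoid the caps, and each cap has a long flat neck.

The paper is arranged as follows.
\begin{enumerate}
\item Section \ref{sect:quotient} identifies the quotients of $\TT^n$ with products of spheres. A short induction with the classical oblate spheroidal coordinates replaces the computation in ellipsoidal coordinates of \cite{BGR26}.
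\item Section \ref{sect:nnc} recalls the results of \cite{BG94} and proves the connectedness criterion, Proposition \ref{prop:connected}.
\item Section \ref{sect:construction} constructs the metric from two model surfaces, whose existence is shown in Appendix \ref{sect:appendix}.
\item Section \ref{sect:proof} shows that almost every vector has rank one and proves Theorem \ref{thm:main}.
\end{enumerate}

\section{Products of spheres as quotients of tori}\label{sect:quotient}

\subsection{A finite group acting on $\TT^n$}
Let $\TT=\RR/2\pi\ZZ$, and let $\theta_1,\dots,\theta_n$ be the coordinates on $\TT^n$. Put $x_i=\arcsin(\cos\theta_i)$ and $y_i=\arcsin(\sin\theta_i)$, so that $|x_i|+|y_i|=\pi/2$. For $1\le i<n$ let
\[
z_i=x_i+\ii y_{i+1},\qquad V_i=\{|z_i|<\pi/4\},
\]
and set $V_0=V_n=\emptyset$. Then $V_i\cap V_{i+1}=\emptyset$. Each $V_i$ has four components, centred at $\theta_i=\pm\pi/2$, $\theta_{i+1}\in\{0,\pi\}$. Each component is a copy of $\DD\times\TT^{n-2}$, where $\DD=\{|z|<\pi/4\}$ has coordinate $z_i$, and on it $|dz_i|^2=d\theta_i^2+d\theta_{i+1}^2$.

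As in \cite{BGR26}, let $\gamma_i$ be the involution that replaces $(\theta_i,\theta_{i+1})$ by $(\pi-\theta_i,-\theta_{i+1})$. These involutions commute, $\gamma_i$ preserves each component of $V_i$, and
\begin{equation}\label{eqn:sign}
z_i\circ\gamma_i=-z_i,\qquad z_j\circ\gamma_i=z_j\quad(j\ne i).
\end{equation}
For $J\subset\{1,\dots,n-1\}$ define
\[
M(n,J)=\TT^n/\langle\gamma_i:i\in J\rangle .
\]
Let $\kappa_i=2$ for $i\in J$ and $\kappa_i=1$ otherwise, and let $\DD_\kappa=\{z^\kappa:z\in\DD\}$. We also write $V_i$ for its image in $M(n,J)$. By \eqref{eqn:sign}, the map $\pi_i=z_i^{\kappa_i}\colon V_i\to\DD_{\kappa_i}$ is well defined there.

\begin{dfn}[Boxes]
Let $p\in\TT^n$ and $I=\{i:p\in V_i\}$. A \emph{box} at $p$ is a product neighbourhood of $p$ in which $(\theta_i,\theta_{i+1})$ ranges over a whole copy of $\DD$ for each $i\in I$, and every other coordinate ranges over a short arc.
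\end{dfn}

Let $j\notin I$. If $j-1$ or $j+1$ is in $I$, then $|x_j|$ or $|y_{j+1}|$ exceeds $\pi/4$ on the box. Otherwise $z_j$ stays close to $z_j(p)$. In both cases $|z_j|>3/4$ on the box, and one of $x_j,y_{j+1}$ has a constant nonzero sign. By \eqref{eqn:sign}, any group element involving $\gamma_j$ moves the box off itself. The image of the box in $M(n,J)$ is therefore
\begin{equation}\label{eqn:box}
\prod_{i\in I}\DD_{\kappa_i}\times\prod\text{arcs},
\end{equation}
with the $\pi_i$ and the remaining $\theta_j$ as coordinates. These charts are compatible, and they make $M(n,J)$ a closed smooth manifold.

\subsection{Identifying the quotient}

\begin{prop}\label{prop:spheres}
Let $n=k_1+\dots+k_q$, and let $J$ consist of all indices other than the partial sums $k_1+\dots+k_l$. Then $M(n,J)$ is diffeomorphic to $S^{k_1}\times\dots\times S^{k_q}$.
\end{prop}

\begin{proof}
We have $M(n,J)=X_{k_1}\times\dots\times X_{k_q}$, where $X_k=M(k,\{1,\dots,k-1\})$. The function $x_k$ descends to $X_k$. We prove by induction that $B_k=\{x_k\ge0\}\subset X_k$ is diffeomorphic to a closed ball and that $X_k\cong S^k$. The set $B_1$ is an arc.

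Suppose that $B_k$ is a ball. Varying $\theta_k$ alone gives a two-sided collar of $\partial B_k$ with normal coordinate $x_k$. The map $\sigma\colon\theta_k\mapsto\pi-\theta_k$ is a diffeomorphism of $X_k$ which changes the sign of $x_k$ and acts on this collar as the reflection. By uniqueness of collars, there is a diffeomorphism from $B_k$ to the upper hemisphere that takes this collar, near the boundary, to the collar by meridians, with $x_k$ as the latitude. Extending it by reflection identifies $X_k$ with
\[
S^k=\{(\xi,h)\in\RR^k\times\RR:|\xi|^2+h^2=1\},
\]
and identifies $\sigma$ with $h\mapsto-h$.

Now write $t=\theta_{k+1}$. Then $B_{k+1}$ is the quotient of $S^k\times[-\pi/2,\pi/2]$ by $(\xi,h,t)\sim(\xi,-h,-t)$. Define
\[
\Psi(\xi,h,t)=(\xi\cosh t,\;h\sinh t)\in\RR^{k+1}.
\]
For $t>0$, it maps the spheres $S^k\times\{t\}$ bijectively onto nested ellipsoids. It folds $S^k\times\{0\}$ onto the unit disc of $\RR^k$, which these ellipsoids surround. So $\Psi$ induces a bijection from $B_{k+1}$ to a solid ellipsoid.

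At the poles $\xi=0$, the differential of $\Psi$ is $(\cosh t\,d\xi,\pm\cosh t\,dt)$, which is invertible. Elsewhere write $(\xi,h)=(\omega\cos\phi,\sin\phi)$ with $\omega\in S^{k-1}$ and $|\phi|<\pi/2$. With $z=\phi+\ii t$ we have
\[
\Psi=(\omega\,\Re\cos z,\;-\Im\cos z),\qquad \Re\cos z>0 .
\]
The function $\cos z$ is a local diffeomorphism for $z\neq0$. Near $z=0$ we have $z=z_k$, and $\cos z$ is a locally invertible holomorphic function of the chart coordinate $z_k^2$. Thus the bijection is a diffeomorphism, and $B_{k+1}$ is a ball.
\end{proof}

\section{Geometry and dynamics in nearly nonpositive curvature}\label{sect:nnc}

\subsection{Caps, rank and the Bernoulli criterion}
The definitions and the theorem that open this subsection are from \cite[Section 5]{BG94}. We quote them with the numbering given in the summary \cite[Section 3]{BGR26}.

\begin{dfn}[Caps and nearly nonpositive curvature]
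A \emph{cap} is a rotationally symmetric disc bounded by a closed geodesic, whose curvature is a nonincreasing function of the distance to the centre, positive in the interior and zero on the boundary. An \emph{extended cap} is a larger rotationally symmetric open disc consisting of a cap and a collar of nonpositive curvature. A manifold has \emph{nearly nonpositive curvature} if each point has a neighbourhood that is a Riemannian product of extended caps and nonpositively curved manifolds.
\end{dfn}

Let $Y$ be a Jacobi field along a geodesic $c$ in such a manifold. One defines a function $f_Y(t)$ as follows. In nonpositive curvature $f_Y=\langle Y,Y'\rangle$, and so
\begin{equation}\label{eqn:derivative}
f_Y'=|Y'|^2-\langle R(Y,\dot c)\dot c,Y\rangle .
\end{equation}
On a surface we again set $f_Y=\langle Y,Y'\rangle$, except while a nonconstant geodesic crosses the interior of a cap. During the crossing, $f_Y$ interpolates affinely between its values at entry and exit. In a local product, $f_Y$ is the sum of the functions for the factors. The \emph{rank} of $c$, or of its unit tangent vectors, is the dimension of the space of Jacobi fields for which $f_Y$ is constant. The field $\dot c$ always lies in this space.

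\begin{thm}[{\cite[Lemma 5.12 and Theorem 5.17]{BG94}}]\label{thm:BG}
Let $M$ have nearly nonpositive curvature.
\begin{enumerate}
\item For every Jacobi field $Y$, the function $f_Y$ is well defined and nondecreasing.
\item If $M$ is closed, $\dim M\ge2$, and the rank one vectors form a connected subset of $T^1M$ of full measure, then the geodesic flow is Bernoulli.
\end{enumerate}
\end{thm}

For the rest of this section $M$ is closed and has nearly nonpositive curvature. Let $M^\circ$ be the open set of points that have a nonpositively curved neighbourhood. Thus $f_Y(t)=\langle Y,Y'\rangle(t)$ whenever $c(t)\in M^\circ$.

\begin{dfn}[Strict vectors]
A vector $v\in T^1M$ is \emph{strict} if there are times $t_1<t_2$ with $c_v(t_1),c_v(t_2)\in M^\circ$ such that $f_Y(t_2)>f_Y(t_1)$ for every nonzero Jacobi field $Y$ orthogonal to $c_v$. We write $\cW$ for the set of strict vectors.
\end{dfn}

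The set $\cW$ is open and invariant under the flow, and hence so are its connected components.

\begin{lem}\label{lem:strict}
Strict vectors have rank one. Conversely, a rank one vector is strict if its geodesic meets $M^\circ$ at arbitrarily large positive and negative times.
\end{lem}

\begin{proof}
Write a Jacobi field as $Y^\perp+(a+bt)\dot c$, with $Y^\perp$ orthogonal to $c$. Between times $t_1<t_2$ in $c^{-1}(M^\circ)$, its increment $f_Y(t_2)-f_Y(t_1)$ is that of $Y^\perp$ plus $b^2(t_2-t_1)$. This gives the first claim. For the converse, note that these increments are positive semidefinite quadratic forms on the finite dimensional space of orthogonal Jacobi fields. Their kernels decrease as $[t_1,t_2]$ grows and have trivial intersection. So one of the kernels is trivial.
\end{proof}

\subsection{Moving the endpoint of a geodesic}
In the rest of this section, geodesics and broken geodesics have unit speed. The first lemma is the usual proof of the Cartan--Hadamard theorem, carried out over $M^\circ$.

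\begin{lem}\label{lem:move}
Let $c_0\colon[0,T]\to M$ be a geodesic with both ends in $M^\circ$. Let $\beta\colon[0,\ell]\to M^\circ$ be a broken geodesic starting at $c_0(T)$, with $\ell<T$. Then $c_0$ extends uniquely to a continuous, piecewise smooth family of geodesics $c_s\colon[0,L(s)]\to M$ from $c_0(0)$ to $\beta(s)$, and $L(s)\ge T-s$.

Let $Y_s=\partial_sc_s$, an orthogonal Jacobi field with $Y_s(0)=0$, and let $w(s)=\dot c_s(L(s))$ be the \emph{final velocity}. On each geodesic piece of $\beta$,
\begin{equation}\label{eqn:move}
Y_s(L)=\dot\beta-\langle\dot\beta,w\rangle w,\qquad Y_s'(L)=\nabla_sw,\qquad \frac{d}{ds}\langle\dot\beta,w\rangle=f_{Y_s}(L)\ge0 .
\end{equation}
In particular $\int f_{Y_s}(L(s))\,ds\le2$ on each piece, whatever its length.
\end{lem}

\begin{proof}
Let $a=c_0(0)$, and let $Y\ne0$ be a Jacobi field along a geodesic from $a$ with $Y(0)=0$. Then $f_Y(t)>0$ for small $t>0$, and so for all $t>0$ by Theorem \ref{thm:BG}(1). Hence $Y$ cannot vanish again at a point of $M^\circ$, and $\exp_a$ is a local diffeomorphism on $\exp_a^{-1}(M^\circ)$.

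By the Gauss lemma, the norm of a lift of $\beta$ changes at rate at most one. So the lift starting at $T\dot c_0(0)$ stays in a compact subset of $\exp_a^{-1}(M^\circ)$, and it exists on all of $[0,\ell]$. Write it as $L(s)\dot c_s(0)$. Differentiating $\beta(s)=c_s(L(s))$ and $w(s)=\dot c_s(L(s))$ gives the first two formulas. The third follows because $\nabla_s\dot\beta=0$ and $\nabla_sw\perp w$.
\end{proof}

\begin{lem}\label{lem:persist}
Suppose that $M^\circ$ is connected. Let $C$ be a component of $\cW$, let $x\in M^\circ$, and let $\ell_0>0$. There is a geodesic $c$ of length greater than $\ell_0+1$, from a point of $M^\circ$ to $x$, with the following property. When the endpoint of $c$ is moved along any geodesic in $M^\circ$ of length at most $\ell_0$, all the final velocities lie in $C$.
\end{lem}

\begin{proof}
Give $T^1M$ the Sasaki metric. By the definition of $\cW$ and continuity, there are $\tau,\epsilon,\delta>0$ and a ball $B=B(v_0,2\delta)$ with closure in $C$ such that the following holds. For $v\in \overline B$, the points $c_v(0)$ and $c_v(\tau)$ lie in $M^\circ$, and every orthogonal Jacobi field along $c_v$ satisfies
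\begin{equation}\label{eqn:gain}
f_Y(\tau)-f_Y(0)\ge\epsilon\bigl(|Y(0)|^2+|Y'(0)|^2\bigr).
\end{equation}
Choose $p$ and $\ell_1$ so that every footpoint of $B$ is joined to $x$ by a broken geodesic in $M^\circ$ with fewer than $p$ pieces and length at most $\ell_1$. Put $\ell=\ell_0+\ell_1$, and fix an integer $K>2p\ell/(\epsilon\delta^2)$.

By Poincar\'e recurrence, some $v\in B(v_0,\delta)$ returns to $B(v_0,\delta)$ at times $0<t_1<t_2<\cdots$ with $t_{k+1}\ge t_k+\tau$. Take a return time $T>t_K+\tau+\ell+1$ and let $c_0=c_v|_{[0,T]}$. Let $c$ be obtained by moving the endpoint of $c_0$ to $x$ along one of the chosen broken geodesics. It suffices to show that $w(s)\in C$ whenever the endpoint of $c_0$ is moved along a broken geodesic in $M^\circ$ with at most $p$ pieces and length at most $\ell$.

For $k\le K$, consider the curve $s\mapsto\dot c_s(t_k)$ in $T^1M$. It starts in $B(v_0,\delta)$, and its squared speed is $|Y_s(t_k)|^2+|Y_s'(t_k)|^2$. If it leaves $B$, first at $s=s_k$, then \eqref{eqn:gain} and the Cauchy--Schwarz inequality give
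\[
\int_0^{s_k}\bigl(f_{Y_s}(t_k+\tau)-f_{Y_s}(t_k)\bigr)\,ds\ge\epsilon\delta^2/\ell .
\]
The intervals $[t_k,t_k+\tau]$ lie in $[0,L(s)]$ and do not overlap, and $f_{Y_s}$ is nondecreasing with $f_{Y_s}(0)=0$. So these integrals add up to at most $\int f_{Y_s}(L(s))\,ds\le2p$. By the choice of $K$, one of the $K$ curves never leaves $B$. Since $B\subset C$ and $C$ is invariant, $w(s)\in C$ for all $s$.
\end{proof}

\subsection{Connectedness of the set of strict vectors}

\begin{prop}\label{prop:connected}
Suppose that $M^\circ$ is connected and contains two closed geodesics that pass through a point $x$ with linearly independent velocities $e_1,e_2$. Suppose that along one period of either geodesic, every parallel Jacobi field is a multiple of the velocity. Then $\cW$ is connected.
\end{prop}

\begin{proof}
By \eqref{eqn:derivative}, the four vectors $\pm e_1,\pm e_2$ are strict. We show that every component $C$ of $\cW$ contains at least three of them. It follows that any two components meet.

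For each $m\ge1$, apply Lemma \ref{lem:persist} with $\ell_0$ equal to $m$ times the longer of the two periods. Let $w_m\in T^1_xM$ be the final velocity of the resulting geodesic. After passing to a subsequence, $w_m\to w_\infty$. Let $e$ be any of the four vectors with $e\ne-w_\infty$, and let $\lambda=c_e$ have period $P$. We show that $e\in C$.

Move the endpoint of the $m$-th geodesic $m$ times around $\lambda$. By Lemma \ref{lem:move}, on one of these turns $\int f_{Y_s}(L(s))\,ds\le2/m$. The final velocities on that turn form a unit vector field $W_m$ along $\lambda|_{[0,P]}$ with values in $C$. By \eqref{eqn:move},
\begin{equation}\label{eqn:angle}
\langle e,W_m(0)\rangle\ge\langle e,w_m\rangle .
\end{equation}

Choose $r\in(0,1]$ so that the closed $r$-neighbourhood of $\lambda$ lies in $M^\circ$. For a unit vector $w$ and vectors $\xi,\xi'$ at a point of $\lambda$, let
\[
Q(w;\xi,\xi')=\int_{-r}^0\bigl(|Y'|^2-\langle R(Y,\dot c_w)\dot c_w,Y\rangle\bigr)\,dt,
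\]
where $Y$ is the Jacobi field along $c_w$ with $Y(0)=\xi$ and $Y'(0)=\xi'$. This is a quadratic form in $(\xi,\xi')$ that depends continuously on $w$. The operator $R(\cdot,\dot c_w)\dot c_w$ is bounded and negative semidefinite on $[-r,0]$, so $|Y''|^2$ is at most a constant times $-\langle R(Y,\dot c_w)\dot c_w,Y\rangle$. Thus $Q$ controls $\int_{-r}^0(|Y'|^2+|Y''|^2)\,dt$, and therefore
\begin{equation}\label{eqn:sobolev}
|\xi'|^2\le A\,Q(w;\xi,\xi')
\end{equation}
for some constant $A$.

Put $\xi_m=\dot\lambda-\langle\dot\lambda,W_m\rangle W_m$. By \eqref{eqn:derivative} and \eqref{eqn:move}, on the chosen turn
\[
Q(W_m;\xi_m,\nabla_sW_m)=f_{Y_s}(L)-f_{Y_s}(L-r)\le f_{Y_s}(L),
\]
so the integral of the left side over $[0,P]$ tends to $0$. By \eqref{eqn:sobolev}, $\nabla_sW_m\to0$ in $L^2$. Hence a subsequence of $W_m$ converges uniformly to a parallel field $W$, and in the limit $Q(W;\dot\lambda-\langle\dot\lambda,W\rangle W,0)=0$ along $\lambda$.

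The integrand of $Q$ is continuous and nonnegative, so it vanishes at $t=0$. This says that $\langle R(W,\dot\lambda)\dot\lambda,W\rangle=0$, and semidefiniteness gives $R(W,\dot\lambda)\dot\lambda=0$. So $W$ is a parallel Jacobi field, and $W(0)=\pm e$ by hypothesis. The minus sign is excluded by \eqref{eqn:angle}, because $e\neq-w_\infty$. Therefore $e\in\overline C\cap\cW=C$.
\end{proof}

\section{Construction of the metric on products of spheres}\label{sect:construction}

Fix an integer $N\ge2$, which will be an upper bound for the dimension, and put $d=\sqrt2/5$.

\subsection{Scatterers}

\begin{dfn}[Cores and scatterers]\label{dfn:scatterer}
A \emph{core} is a closed rotationally symmetric disc made of a cap and a flat cylinder, the \emph{neck}, whose length is $4N$ times the radius of the cap.

For $\kappa\in\{1,2\}$, a \emph{scatterer} $\Sigma_\kappa$ is the disc $\DD_\kappa$ with a smooth metric whose pullback by $z\mapsto z^\kappa$ has the form $e^{2u_\kappa}|dz|^2$, together with an open set $D\subset\DD_\kappa$ on which $|z|<3/5$, such that the following hold.
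\begin{enumerate}[(S1)]
\item Outside $D$, the function $u_\kappa$ vanishes to infinite order.
\item $D$ contains finitely many disjoint cores, one of them centred at the origin. The curvature is negative on the rest of $D$.
\item The two lines $\Re z+\Im z=\pm d$ meet $D$ and miss the cores. On them $u_\kappa=0$ and $du_\kappa=0$.
\end{enumerate}
\end{dfn}

Scatterers exist by Proposition \ref{prop:exist}, and we fix $\Sigma_1$ and $\Sigma_2$. The necks are there to keep geodesics out of the caps for most of the time.

\begin{lem}\label{lem:neck}
Suppose that a nonconstant geodesic of $\Sigma_\kappa$ meets a core and does not run along a parallel circle of its neck (boundary circles included). Then it enters through the neck, crosses the cap and leaves through the neck. Its time in the closed cap is at most $1/N$ of the time taken to cross the neck on the way in.
\end{lem}

\begin{proof}
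Scale the cap to radius $1$, and write the metric of the core as $dr^2+\varrho(r)^2d\phi^2$. The function $\varrho$ is increasing and concave on $[0,1]$ and constant on the neck. For a unit speed geodesic with Clairaut constant $h$ we have $\dot r^2=F(r):=1-h^2/\varrho(r)^2$. On the neck $F$ is a constant $b^2$, with $b>0$ by hypothesis, so crossing the neck takes time $4N/b$.

If $h=0$, crossing the cap takes time $2=2/b$. Otherwise $F$ is concave on $(0,1]$ and has a simple zero $r_*\in(0,1)$. Hence $F(r)\ge b^2(r-r_*)/(1-r_*)$ on $[r_*,1]$, and the time in the cap is $2\int_{r_*}^1F^{-1/2}\,dr\le4/b$.
\end{proof}

\subsection{Construction of the metric on $M(n,J)$}

\begin{dfn}[The metric $g$]
For $n\le N$, give $M=M(n,J)$ the metric whose pullback to $\TT^n$ is
\begin{equation}\label{eqn:metric}
\sum_{i=1}^nd\theta_i^2+\sum_{i=1}^{n-1}\bigl(e^{2u_{\kappa_i}(z_i)}-1\bigr)|dz_i|^2 .
\end{equation}
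The $i$-th term of the second sum is extended by zero outside $V_i$. We write $D_i=\pi_i^{-1}(D)$.
\end{dfn}

The tensor \eqref{eqn:metric} is invariant by \eqref{eqn:sign}. On a box, the terms with $j\notin I$ vanish because $|z_j|>3/4$. So \eqref{eqn:box} is the Riemannian product of the scatterers $\Sigma_{\kappa_i}$, $i\in I$, with flat arcs. Therefore $g$ is smooth and has nearly nonpositive curvature, and $M^\circ$ is the set where no $\pi_i$ takes a value in a closed cap.

\begin{lem}\label{lem:connected}
For $2\le n\le N$, the set $\cW$ of strict vectors of $(M,g)$ is connected.
\end{lem}

\begin{proof}
We check the hypotheses of Proposition \ref{prop:connected}. The points at which some $\pi_i$ is the centre of a cap form finitely many closed submanifolds of codimension two, so their complement is connected. Choose a radial homeomorphism from each punctured core onto the core minus its closed cap, fixing the outer boundary. Applied in every scatterer factor of every box, it maps this complement onto $M^\circ$. So $M^\circ$ is connected.

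Let $a_i=(i-1)(d-\pi/2)$, and consider the closed curve
\[
\lambda(t)=(t+a_1,\dots,t+a_n),\qquad 0\le t\le2\pi .
\]
It crosses the components of $V_i$ centred at $(\pi/2,0)$ and $(-\pi/2,\pi)$ along the lines $x_i+y_{i+1}=d$ and $x_i+y_{i+1}=-d$, and it misses the other two components. By (S3), its image in $M$ lies in $M^\circ$, and $g$ agrees with the flat metric to first order along it. So $\lambda$ is a closed geodesic, and parallel fields along it have constant components $(Y_1,\dots,Y_n)$. By (S2) and (S3), $\lambda$ meets negative curvature in the $i$-th scatterer, and this forces $Y_i=Y_{i+1}$ for a parallel Jacobi field. Every such field is therefore a multiple of $\dot\lambda$.

The map $\theta_1\mapsto-\theta_1$ preserves every $z_i$ and is an isometry of $M$. It takes $\lambda$ to a second closed geodesic with the same properties. The two pass through $\lambda(0)$ with the independent velocities $(\pm1,1,\dots,1)$.
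\end{proof}

\section{The Bernoulli property of the geodesic flow on $M(n,J)$}\label{sect:proof}

Let $M=M(n,J)$ with $2\le n\le N$. Where no $z_i$ vanishes, the forms $d\theta_i$ are defined on $M$ up to sign.

\subsection{Nomadic geodesics}

\begin{dfn}[Nomadic and generic geodesics]
Following \cite{BGR26}, we call a geodesic $c\colon\RR\to M$ \emph{nomadic} if it meets each of $D_1,\dots,D_{n-1}$. We call it \emph{generic} if, at every rational time, no $z_i$ vanishes, no $d\theta_i(\dot c)$ vanishes, and no $\pi_i\circ c$ is tangent to a parallel circle of a neck.
\end{dfn}

Genericity excludes countably many null sets, so almost every geodesic is generic. If $c$ is generic and $E$ is a maximal time interval on which $c$ lies in $V_i$, then $\pi_i\circ c|_E$ is a nonconstant geodesic of $\Sigma_{\kappa_i}$. Lemma \ref{lem:neck} applies to it whenever it meets a core.

The rank one statement below is the generic case of a result of \cite{BGR26}, and it is the only case we need. The ratio $\alpha_i$ in the proof is the analogue of the \emph{advance} in the theory of semi-dispersing billiards.

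\begin{prop}\label{prop:nomadic}
A generic nomadic geodesic $c$ has rank one, and its unit tangent vectors are strict.
\end{prop}

\begin{proof}
Let $Y$ be a Jacobi field with $f_Y$ constant. In a box, $f_Y$ is a sum of nondecreasing functions, one for each factor, so each of them is constant. For rational $t$ put
\[
\alpha_i(t)=d\theta_i(Y(t))\big/d\theta_i(\dot c(t)).
\]
We claim that every real number $t_0$ has a neighbourhood on whose rational points $\alpha_i$ is constant.

If $c(t_0)\notin V_{i-1}\cup V_i$, then $\theta_i$ is an arc coordinate of a box at $c(t_0)$. Near $t_0$, the function $d\theta_i(\dot c)$ is constant, and so is $d\theta_i(Y)$ by \eqref{eqn:derivative}.

Otherwise $c(t_0)\in V_j$ with $j\in\{i-1,i\}$. Let $\bar c$ and $\bar Y$ be the images of $c$ and $Y$ under $\pi_j$, on the maximal interval $E\ni t_0$ on which $c$ lies in $V_j$. There are two cases.
\begin{itemize}
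\item If $\bar c$ misses $D$, then by (S1) it is a Euclidean segment. By \eqref{eqn:derivative}, $\bar Y$ is parallel along it, and hence constant in the coordinate $z$. So $\alpha_i$ is constant on $E$.
\item If $\bar c$ meets $D$, then by (S2) and Lemma \ref{lem:neck} it spends an open interval of time in negative curvature. On that interval, \eqref{eqn:derivative} gives $\bar Y=\alpha\dot{\bar c}$ for a constant $\alpha$. Both sides are Jacobi fields, so they agree on all of $E$. Hence $\alpha_j=\alpha_{j+1}=\alpha$ on $E$.
\end{itemize}

This proves the claim, so each $\alpha_i$ is constant. Since $c$ is nomadic, the second case occurs for every $j$, and $\alpha_1=\dots=\alpha_n$. Thus $Y$ is a constant multiple of $\dot c$, and $c$ has rank one.

By Lemma \ref{lem:neck}, each visit of $\pi_i\circ c$ to a closed cap is preceded by a neck crossing at least $N$ times as long. For fixed $i$ these crossings are disjoint in time. So $\pi_i\circ c$ spends at most $T/N+O(1)$ of the interval $[0,T]$ in closed caps. Since $n-1<N$, the geodesic meets $M^\circ$ at arbitrarily large times. The same holds in negative time, and Lemma \ref{lem:strict} applies.
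\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Since $N$ is arbitrary, Theorem \ref{thm:main} follows from Proposition \ref{prop:spheres} and the next statement.

\begin{thm}
For $2\le n\le N$ and every $J$, the geodesic flow of $(M(n,J),g)$ is Bernoulli.
\end{thm}

\begin{proof}
We use induction on $n$. The first step is to show that almost every geodesic meets $D_j$, for each $j$.

Dividing $\TT^n$ only by the $\gamma_i$ with $i\in J\setminus\{j\}$ gives a product $M'\times M''$. Its factors are manifolds of the same kind, in the first $j$ and the last $n-j$ coordinates, and we give them their metrics \eqref{eqn:metric}. The projection $M'\times M''\to M$ is a smooth covering away from $\{z_j=0\}\subset D_j$. The pullback of $g$ differs from the product metric only by the $j$-th term of the second sum in \eqref{eqn:metric}, which vanishes to infinite order outside $D_j$. So a geodesic of $M$ that misses $D_j$ lifts to a geodesic of the Riemannian product that misses a fixed nonempty open set.

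Fix the speeds $a,b>0$ in the two factors, and fix the direction of motion in any factor that is a circle. If $n=2$, the product flow is a linear flow on $\TT^2$, which is ergodic for irrational $a/b$. If $n>2$, each factor flow is either a circle rotation or, by induction, Bernoulli and hence mixing. At least one factor is mixing, so the product flow is ergodic. In both cases almost every orbit enters the given open set. By Fubini's theorem, the geodesics of $M$ that miss $D_j$ form a null set.

Almost every geodesic is therefore nomadic and generic, and $\cW$ has full measure by Proposition \ref{prop:nomadic}. It is connected by Lemma \ref{lem:connected}. The set of rank one vectors lies between $\cW$ and its closure $T^1M$, so it too is connected and of full measure. Theorem \ref{thm:BG}(2) completes the proof.
\end{proof}

\appendix
\section{Existence of scatterers}\label{sect:appendix}

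\begin{prop}\label{prop:exist}
Scatterers $\Sigma_1$ and $\Sigma_2$ exist for every $N$.
\end{prop}

\begin{proof}
\textbf{Step 1: one core.} This step is the special cap of \cite{BGR26} with a neck added. Let $K$ be a smooth nonincreasing function on $[0,\infty)$ that equals $1$ near $0$ and is positive exactly on $[0,1)$. Solve $\varrho''+\mu K\varrho=0$ with $\varrho(0)=0$ and $\varrho'(0)=1$. For $\mu=0$ the derivative $\varrho'$ has no zero in $[0,1]$, and for large $\mu$ it has one. Take the least $\mu>0$ for which it has one. Then $\varrho'\ge0$ on $[0,1]$, so $\varrho''<0$ on $(0,1)$ and the zero is at $1$. Thus $dr^2+\varrho^2d\phi^2$ is a cap of radius $1$.

Keep $\varrho$ constant on $[1,1+4N]$. Continue it smoothly so that $\varrho''>0$ on $(1+4N,2+4N)$ and $\varrho'=1/\kappa$ from there on. The isothermal coordinate $\zeta=\exp(\int dr/\varrho+\ii\phi)$ is a smooth coordinate at the centre, because the curvature is constant there. For $r\ge2+4N$ we have $\varrho=(r-r_1)/\kappa$ for some $r_1$, so $|\zeta|$ is proportional to $(r-r_1)^\kappa$. Rescale $\zeta$ and the metric, and substitute $\zeta=z^\kappa$. The metric becomes $e^{2U_\kappa}|dz|^2$, where $U_\kappa$ is radial and vanishes for $|z|\ge1/5$. The disc $|z|<1/5$ consists of (the preimage of) a core and an open annulus of negative curvature.

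\textbf{Step 2: three tangent discs.} Let $z_*=e^{\ii\pi/4}/5$ and
\[
U(z)=U_\kappa(z)+U_1(z-2z_*)+U_1(z+2z_*).
\]
This even function is supported on three discs of radius $1/5$ in a row. They touch at $\pm z_*$, and their common tangents there are the lines $\Re z+\Im z=\pm d$. With $D$ the union of the open discs, all the required properties hold, except that these lines do not meet $D$.

\textbf{Step 3: negative curvature on the lines.} Take Cartesian coordinates $(s,t)$ centred at $z_*$ in which the tangent line is $t=0$. Let $\chi(s)=\exp(-1/(1-s^2))$ for $|s|<1$, and $\chi(s)=0$ otherwise. As $\chi$ is convex near $\pm1$, the ratio $\chi''/\chi$ is bounded below on $(-1,1)$. So there is $\eta>0$ such that
\[
\Delta\bigl(\chi(s)t^2\bigr)=2\chi+t^2\chi''>0\qquad\text{for }|s|<1,\ |t|<\eta .
\]
Let $\psi(t)$ be smooth, equal to $t^2$ for $|t|\le\eta$ and to $0$ for $|t|\ge2\eta$. Put $H(s,t)=\chi(s/a)\psi(t/a)$. Then $\Delta H>0$ on the open rectangle $\Pi=\{|s|<a,\ |t|<a\eta\}$, and $H$ vanishes to infinite order outside $\Pi\cup\Pi'$, where
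\[
\Pi'=\{|s|\le a,\ a\eta\le|t|\le2a\eta\}.
\]
Two of the discs are tangent to $t=0$ at $z_*$, one on each side. So for small $a$, the compact set $\Pi'$ lies in their open annuli, where $\Delta U>0$. For small $a$ the support of $H$ also misses the cores.

Regard $H$ as a function of $z$, and set
\[
u_\kappa(z)=U(z)+\epsilon\bigl(H(z)+H(-z)\bigr),
\]
with $\epsilon>0$ so small that $\Delta u_\kappa>0$ on $\Pi'$. Since $\Delta U\ge0$ on $\Pi$, we also have $\Delta u_\kappa>0$ there. The function $u_\kappa$ is even and equals $U_\kappa$ near the origin, so it defines a smooth metric on $\DD_\kappa$. Away from the origin its curvature is $-e^{-2u_\kappa}\Delta u_\kappa$. Let $D$ be the image of the three open discs together with $\pm\Pi$. Then (S1) and (S2) hold, and (S3) holds because $H=O(t^2)$.
\end{proof}

\end{document}
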